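# The Gessel–Reutenauer theorem for arbitrary mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** By sorting the points of a functional digraph and composing two orthogonal projections, we show that every conjugacy class of mappings of $\{1,\dots,n\}$ into itself is Schur-positive with respect to the descent set. For bijections this is the theorem of Gessel and Reutenauer. We also obtain the distribution of (fix, des, maj) over all $n^n$ mappings, a Désarménien–Wachs theorem for mappings, and a refinement of Cayley's formula by standard tableaux. Symmetry, but not positivity, persists for all substitutions.

## 1. Introduction

Write $[n]:=\{1,\dots,n\}$ and $(a;q)_m:=(1-a)(1-aq)\cdots(1-aq^{m-1})$, and let $[u^n]$ extract the coefficient of $u^n$. Define two sequences of polynomials by

$$\frac{A_n(Y,t,q)}{(t;q)_{n+1}}:=\sum_{m\ge0}t^m\,[u^n]\,\frac{(u;q)_{m+1}}{\bigl(1-u(1+q+\dots+q^m)\bigr)\,(Yu;q)_{m+1}},\tag{1.1}$$

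$$\frac{B_n(Y,t,q)}{(t;q)_{n+1}}:=\sum_{m\ge0}t^m\,[u^n]\,\frac{(2u;q)_{m+1}}{((1+Y)u;q)_{m+1}\,(u;q)_{m+1}^{\,n}}.\tag{1.2}$$

Let $M_n$ be the set of all mappings $f:[n]\to[n]$, written as words $f(1)f(2)\cdots f(n)$. Put

$$\operatorname{DES}f:=\{i<n: f(i)>f(i+1)\},\qquad \operatorname{fix}f:=\#\{i:f(i)=i\}.$$

The cardinality and the sum of $\operatorname{DES}f$ are $\operatorname{des}f$ and $\operatorname{maj}f$. The group $\mathfrak S_n$ acts on $M_n$ by $f\mapsto\pi f\pi^{-1}$. Its orbits, the *conjugacy classes*, correspond to the unlabelled functional digraphs. The stabilizer of $f$ is $\operatorname{Aut}f$.

For symmetric functions we follow [St99, chap. 7]. The distribution of DES over a set $E$ is encoded by

$$Q(E):=\sum_{f\in E}F_{\operatorname{DES}f},\qquad F_J:=\sum_{\substack{c_1\le\dots\le c_n\\ c_i<c_{i+1}\ (i\in J)}}x_{c_1}\cdots x_{c_n}.$$

The standard tableaux of shape $\lambda$, with their usual descent sets, give the Schur function $s_\lambda$ in this way. The set $E$ is *Schur-positive* if $Q(E)$ is a sum of Schur functions.

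**Theorem 1.1** (Gessel, Reutenauer [GeRe93]). *If $E$ is the set of permutations of cycle type $\rho$, then $Q(E)$ is the generating function $L_\rho$ for the multisets of primitive necklaces whose lengths are the parts of $\rho$. It is Schur-positive. Moreover, $A_n(Y,t,q)=\sum_{\sigma\in\mathfrak S_n}Y^{\operatorname{fix}\sigma}t^{\operatorname{des}\sigma}q^{\operatorname{maj}\sigma}$.*

This theorem and the duality between derangements and desarrangements of Désarménien and Wachs [DW88, DW93] underlie the Fix-Mahonian calculus of Foata and Han [FoHa08]. Later developments, such as [Ste10, AR15, GeZh20], also concern permutations. For non-injective mappings, fixed points have been counted on words [ABK20], on Cayley permutations [CC25], and on the mappings without descents [Hi93, LU06]. To our knowledge, the joint distribution of the digraph and the descent set has not been determined.

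Our aim is to determine it, and to show that both classical theorems extend to all mappings. The positivity needs a new argument. For permutations it comes from a representation induced from a linear character, and for mappings such a representation need not exist (Example 3.2).

1.1. *The core of a mapping.* The *core* of $f$ is the set of its periodic points, together with the permutation $\sigma$ that $f$ induces on them. The *fibres* of $f$ are the sets $f^{-1}(v)$. Each fibre contains at most one point of the core.

We attach two subgroups of $\mathfrak S_n$ to $f$. The first is $R:=\{r: f\circ r=f\}$, which permutes each fibre freely. The second is the centralizer $Z$ of $\sigma$ among the permutations of the core, extended by the identity elsewhere.

Choose a base point $b_\gamma$ on each cycle $\gamma$ of $\sigma$. For $z\in Z$ write $z(b_\gamma)=\sigma^{j_\gamma}(b_{z\gamma})$, and set

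$$\psi(z):=\prod_\gamma \exp\bigl(2\pi i\,j_\gamma/|\gamma|\bigr).$$

The exponents add under composition, and a change of base points cancels in the product. Hence $\psi$ is a linear character of $Z$ that does not depend on the base points.

*Example.* For $f=2112$ the core is the cycle $(1\,2)$ and the nonempty fibres are $\{2,3\}$ and $\{1,4\}$. Thus $R=\langle(2\,3),(1\,4)\rangle$, $Z=\langle(1\,2)\rangle$ and $\psi((1\,2))=-1$.

1.2. *Tableaux and desarrangements.* A word with distinct letters is a *desarrangement* if its initial decreasing run has even length (the empty word included). Let $K_n$ be the set of desarrangements in $\mathfrak S_n$. As in [FoHa08], $\operatorname{pix}\sigma$ is the number of letters that precede the longest right factor of $\sigma$ that is a desarrangement, and $\operatorname{IDES}\sigma:=\operatorname{DES}\sigma^{-1}$.

Since pix depends only on the length and the descent set, it is also defined for standard tableaux. The pairs (fix, DES) and (pix, IDES) are equidistributed on $\mathfrak S_k$ ([DW93]; [FoHa08, Theorem 1.2]). By the Robinson–Schensted correspondence this reads

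$$\sum_{\sigma\in\mathfrak S_k}Y^{\operatorname{fix}\sigma}F_{\operatorname{DES}\sigma}=\sum_{S}Y^{\operatorname{pix}S}s_{\operatorname{sh}S},\tag{1.3}$$

where $S$ runs over the standard tableaux with $k$ cells. Here "sh" denotes the shape of a tableau, and also the Robinson–Schensted shape of a permutation.

The *content* $\operatorname{ct}(\square)$ of a cell is its column index minus its row index. For a standard tableau $T$ with $n$ cells, let $\operatorname{ct}_i$ be the content of the cell holding $i$, and let $T|_k$ be the subtableau on $[k]$. Put $w_n(T):=1$ and

$$w_k(T):=\frac{(k+\operatorname{ct}_{k+1})(n+\operatorname{ct}_{k+2})\cdots(n+\operatorname{ct}_n)}{(n-k)!}\qquad(1\le k<n).$$

These weights are nonnegative, because $\operatorname{ct}_i\ge 1-i$. For $\lambda\vdash n$ also put

$$W(\lambda):=\frac1{n!}\prod_{\square\in\lambda}\bigl(n+\operatorname{ct}(\square)\bigr).$$

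1.3. *Substitutions.* A *substitution* $\theta$ assigns to each $i\in[n]$ a finite word $\theta(i)$ on the alphabet $[n]$. Words of length one give the mappings. Words of a fixed length give the transition tables of finite automata.

Define $\operatorname{DES}\theta:=\{i<n:\theta(i)>\theta(i+1)\}$ using the lexicographic order, in which a proper prefix is the smaller word. The conjugate $\pi\theta\pi^{-1}$ is formed by applying $\pi$ letter by letter.

We can now state the results.

**Theorem 1.2.** *Every conjugacy class $C$ of $M_n$ is Schur-positive. If $f\in C$, then $Q(C)=\sum_{\lambda\vdash n}m_\lambda s_\lambda$, where*

$$m_\lambda=\frac1{|\operatorname{Aut}f|}\sum_{r\in R}\sum_{z\in Z}\psi(z)\,\chi^\lambda(rz)\tag{1.4}$$

*is a nonnegative integer.*

**Theorem 1.3.** *Let $1\le k\le n$, and let $E\subset\mathfrak S_k$ be closed under conjugation. Write $Q(E)=\sum_{S\in\mathcal S}s_{\operatorname{sh}S}$ for a multiset $\mathcal S$ of standard tableaux. Let $M_n(E)$ be the set of mappings whose core is isomorphic to an element of $E$. Then*

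$$Q(M_n(E))=\sum_{S\in\mathcal S}\ \sum_{T:\,T|_k=S}w_k(T)\,s_{\operatorname{sh}T},\tag{1.5}$$

*where $T$ runs over the standard tableaux with $n$ cells.*

If the contents are erased, the numerator of $w_k$ becomes Cayley's number $kn^{n-k-1}$. For the mappings with $k$ periodic points and $j$ fixed points, (1.3) allows the choice $\mathcal S=\{S:\operatorname{pix}S=j\}$. For the connected mappings with a cycle of length $k$, the theorem of Kraśkiewicz and Weyman [KW01] allows $\mathcal S=\{S:\operatorname{maj}S\equiv1\bmod k\}$.

**Theorem 1.4.** *We have*

$$\sum_{f\in M_n}Y^{\operatorname{fix}f}t^{\operatorname{des}f}q^{\operatorname{maj}f}=B_n(Y,t,q).\tag{1.6}$$

*Furthermore, for every $J\subset[n-1]$,*

$$\#\{f\in M_n:\operatorname{fix}f=0,\ \operatorname{DES}f=J\}=\sum_{\sigma\in K_n,\ \operatorname{IDES}\sigma=J}W(\operatorname{sh}\sigma).\tag{1.7}$$

With $\mathfrak S_n$ in place of $M_n$ and $1$ in place of $W$, identity (1.7) is the Désarménien–Wachs theorem. At $t=0$, identity (1.6) gives Higgins's number $\frac jn\binom{2n}{n+j}$ of order-preserving mappings with $j$ fixed points [Hi93].

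**Theorem 1.5.** *For every conjugacy class $C$ of substitutions, $Q(C)$ is a symmetric function. It need not be Schur-positive, even when all the words have length two.*

Formula (1.4) is not a counting rule. For permutations, finding such a rule is Thrall's problem [Th42], which is not solved here.

## 2. The bijections

2.1. *Compatible orders.* Fix a substitution $\theta$, with conjugacy class $C$. A *colouring* is a map $\kappa$ from $[n]$ to the positive integers, and its weight is $x^\kappa:=\prod_ux_{\kappa(u)}$. Each total order $\prec$ on $[n]$ extends lexicographically to words. Call $\prec$ *compatible* with $\kappa$ if

$$u\prec v\ \Longrightarrow\ \kappa(u)<\kappa(v),\ \text{ or }\ \kappa(u)=\kappa(v)\text{ and }\theta(u)\preceq\theta(v).$$

Let $N(\kappa)$ be the number of compatible orders.

Associate with $\pi\in\mathfrak S_n$ the order in which $u\prec v$ means $\pi(u)<\pi(v)$. A sequence $(c_1,\dots,c_n)$ occurs in the sum defining $F_{\operatorname{DES}(\pi\theta\pi^{-1})}$ exactly when this order is compatible with the colouring $u\mapsto c_{\pi(u)}$. Summing over $\pi$ gives the following.

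**Proposition 2.1.** $\displaystyle |\operatorname{Aut}\theta|\,Q(C)=\sum_\kappa N(\kappa)\,x^\kappa.$

2.2. *The decomposition of a compatible order.* Let $f$ be a mapping and $\kappa$ a colouring. A *brood* is a nonempty set of the form $\{u:f(u)=v,\ \kappa(u)=c\}$. The construction below sorts points by the colours along their forward paths, a device also used for indexing trees and graphs [FLMM09, GMS17].

**Proposition 2.2.** *Restriction is a bijection from the compatible orders on $[n]$ onto the families consisting of a compatible order on the core and an arbitrary total order on each brood.*

*Proof.* Let $V_0$ be the core and $V_{j+1}:=f^{-1}(V_j)$. These sets increase and eventually equal $[n]$.

Take a compatible order $\prec_0$ on $V_0$ and a total order on each brood. Define a total order $\prec_{j+1}$ on $V_{j+1}$ by the following rule. Compare $u$ and $v$ first by their colours. If these agree, compare $f(u)$ and $f(v)$ under $\prec_j$. If these also agree, use the order of the brood that contains both points.

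Since $f$ is injective on $V_0$ and $\prec_0$ is compatible, $\prec_1$ extends $\prec_0$. Since the same rule is used at every step, induction shows that $\prec_{j+1}$ extends $\prec_j$. For large $j$ these orders therefore coincide with a single order $\prec$ on $[n]$. The rule reproduces $\prec$ from itself, so $\prec$ is compatible. It has the prescribed restrictions.

Conversely, a compatible order with these restrictions obeys the rule. By induction it agrees with $\prec_j$ on $V_j$ for all $j$. ∎

*Example.* Take $f=2112$, give the point $2$ the colour $2$, and give the other points the colour $1$. The broods are $\{1,4\}$, $\{2\}$, $\{3\}$. The compatible orders are $3\prec1\prec4\prec2$ and $3\prec4\prec1\prec2$. Relabelling along them gives $2442$ and $3443$, the two conjugates of $f$ whose descent sets are contained in $\{3\}$.

2.3. *The orders on the core.* This subsection restates the necklace argument of [GeRe93] in the form we need. Put $Z_\kappa:=\{z\in Z:\kappa\circ z=\kappa\}$.

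**Proposition 2.3.** *The number of compatible orders on the core is $\sum_{z\in Z_\kappa}\psi(z)$.*

*Proof.* The *itinerary* of a core point $u$ is the infinite word $\kappa(u)\kappa(\sigma u)\kappa(\sigma^2u)\cdots$. Suppose that $u\prec v$ in a compatible order. If their itineraries share their first $j$ letters, then $\sigma^ju\prec\sigma^jv$ by induction, so $\kappa(\sigma^ju)\le\kappa(\sigma^jv)$. Hence itineraries weakly increase along $\prec$. If the two itineraries are equal, then $\sigma^ju\prec\sigma^jv$ for all $j$.

Suppose first that two distinct points $u$ and $\sigma^du$ of one cycle have the same itinerary. The relation $u\prec\sigma^du$ would give $u\prec\sigma^du\prec\sigma^{2d}u\prec\cdots$, which is impossible. So is the opposite relation. Thus there is no compatible order. On the other hand, the rotation of this one cycle by $d$ steps lies in $Z_\kappa$ and has $\psi\ne1$. The character sum therefore vanishes too.

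Otherwise each cycle carries a primitive necklace. Let $n_\nu$ cycles carry the necklace $\nu$. Each itinerary read from $\nu$ belongs to exactly one point on each of these cycles. By the first paragraph, a compatible order sorts the points by itinerary and breaks ties by a single total order on the $n_\nu$ cycles. Every order of this form is compatible, so there are $\prod_\nu n_\nu!$ of them.

Choose base points with equal itineraries on the cycles that carry the same necklace. An element of $Z_\kappa$ preserves itineraries, so it sends base points to base points. Hence $Z_\kappa\cong\prod_\nu\mathfrak S_{n_\nu}$ and $\psi=1$ on $Z_\kappa$. The sum is again $\prod_\nu n_\nu!$. ∎

2.4. *The sorting transformation.* Return to an arbitrary substitution $\theta$. Given a total order $\prec$, define a new total order $\Phi_\kappa(\prec)$ as follows. Compare $u$ and $v$ first by colour, then by the words $\theta(u)$ and $\theta(v)$ under $\prec$, and finally by $\prec$ itself. The compatible orders are exactly the fixed points of $\Phi_\kappa$.

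**Proposition 2.4.** *Suppose that $\kappa$ and $\kappa'$ induce the same partition of $[n]$ into colour classes, and let $m=n^2$. Then $\Phi_\kappa^m$ maps the orders compatible with $\kappa'$ bijectively onto those compatible with $\kappa$. Its inverse is $\Phi_{\kappa'}^m$.*

*Proof.* Call an ordered pair $(u,v)$ of distinct points *terminal* if its colours differ, or if one of $\theta(u),\theta(v)$ is a proper prefix of the other. Every other pair has a *successor*. This is $(u,v)$ itself when $\theta(u)=\theta(v)$. Otherwise it is the pair of letters at the first position where the two words differ. A pair is *endless* if its chain of successors never reaches a terminal pair. These notions are the same for $\kappa$ and $\kappa'$.

In $\Phi_\kappa(\prec)$, the comparison of a terminal pair does not depend on $\prec$. Any other pair compares as its successor does in $\prec$. A chain that reaches a terminal pair does so in fewer than $m$ steps. Two facts follow, and they also hold with $\kappa$ and $\kappa'$ exchanged.

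(a) On endless pairs, $\Phi_\kappa^j(\prec)$ and $\Phi_{\kappa'}^j(\prec)$ agree for every $j$.

(b) On the other pairs, $\Phi_\kappa^j(\prec)$ depends neither on $\prec$ nor on $j\ge m$.

Let $\prec$ be fixed by $\Phi_{\kappa'}$. By (a), every $\Phi_\kappa^j(\prec)$ agrees with $\prec$ on endless pairs. Together with (b), this shows that $\Phi_\kappa^m(\prec)$ is fixed by $\Phi_\kappa$.

Applying the same argument once more, $\Phi_{\kappa'}^m\Phi_\kappa^m(\prec)$ agrees with $\prec$ on endless pairs. By (b), it agrees with $\Phi_{\kappa'}^m(\prec)={\prec}$ on the other pairs. So it equals $\prec$. Exchanging $\kappa$ and $\kappa'$ completes the proof. ∎

Thus $N(\kappa)$ is unchanged when the colours are permuted. By Proposition 2.1, $Q(C)$ is symmetric, which is the first assertion of Theorem 1.5.

For the second assertion, let $\Gamma$ be a tree on $[n]$ with edges $e_1,\dots,e_{n-1}$. Let the $j$-th letter of $\theta(v)$ be the end of $e_j$ nearer to $v$. The words $\theta(u)$ and $\theta(v)$ differ exactly at the edges of the path from $u$ to $v$.

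Consequently $\Phi_\kappa(\prec)$ depends only on the orientation that $\prec$ induces on $\Gamma$. It keeps the orientation of each monochromatic edge and directs each other edge towards the larger colour. Every orientation of a tree is induced by some total order. The fixed points of $\Phi_\kappa$ therefore correspond bijectively to the orientations of the monochromatic edges. Hence $N(\kappa)$ equals the number of sets of monochromatic edges, and

$$|\operatorname{Aut}\theta|\,Q(C)=\sum_{A}p_{\lambda(A)}.\tag{2.1}$$

Here $A$ runs over the sets of edges, and $\lambda(A)$ lists the sizes of the components of $([n],A)$. By [St95, Theorem 2.5], the right-hand side is $\omega X_\Gamma$, where $X_\Gamma$ is Stanley's chromatic symmetric function.

For the star with edges $14,13,12$ we get $\theta=(111,112,131,411)$. Deleting the last letters gives $(11,11,13,41)$. This does not change $\Phi_\kappa$, because the tie between $1$ and $2$ is broken by $\prec$. The new substitution has no nontrivial automorphism, so its class satisfies

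$$Q(C)=p_1^4+3p_2p_1^2+3p_3p_1+p_4=8s_4+5s_{31}-s_{22}+s_{211}.$$

Theorem 1.5 is proved. ∎

## 3. The two projections

Let $f$ be a mapping with conjugacy class $C$. The group $R_\kappa:=\{r\in R:\kappa\circ r=\kappa\}$ is the product of the symmetric groups of the broods. Propositions 2.2 and 2.3 therefore give

$$N(\kappa)=\sum_{r\in R_\kappa}\ \sum_{z\in Z_\kappa}\psi(z).\tag{3.1}$$

The key observation is that, for $r\in R$ and $z\in Z$,

$$\kappa\circ rz=\kappa\iff\kappa\circ r=\kappa\ \text{ and }\ \kappa\circ z=\kappa.\tag{3.2}$$

One direction is clear. For the other, suppose that $\kappa\circ r=\kappa\circ z^{-1}$. On each fibre, $\kappa\circ r$ has the same multiset of colours as $\kappa$. On each fibre, $\kappa\circ z^{-1}$ differs from $\kappa$ in at most one point, since $z$ moves only core points. Changing the colour of exactly one point would change the multiset. Hence $\kappa\circ z^{-1}=\kappa$, and then $\kappa\circ r=\kappa$.

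The colourings fixed by a permutation $g$ have generating function $p_{\operatorname{type}g}=\sum_\lambda\chi^\lambda(g)s_\lambda$. Proposition 2.1, with (3.1) and (3.2), now yields

$$|\operatorname{Aut}f|\,Q(C)=\sum_{r\in R}\sum_{z\in Z}\psi(z)\,p_{\operatorname{type}(rz)}.\tag{3.3}$$

This proves (1.4). The numbers $m_\lambda$ are integers, since $Q(C)$ is a symmetric function with integral monomial coefficients.

In a unitary representation with character $\chi^\lambda$, the operators

$$P:=\frac1{|R|}\sum_{r\in R}r,\qquad P':=\frac1{|Z|}\sum_{z\in Z}\psi(z)\,z$$

are self-adjoint and idempotent. Therefore

$$m_\lambda=\frac{|R|\,|Z|}{|\operatorname{Aut}f|}\operatorname{tr}(PP')=\frac{|R|\,|Z|}{|\operatorname{Aut}f|}\operatorname{tr}\bigl((PP')^*(PP')\bigr)\ge0.$$

Theorem 1.2 is proved. ∎

**Corollary 3.1.** *The law of the descent set of a uniformly random conjugate of $f$ depends only on the core, with each point $v$ marked by $|f^{-1}(v)|$, and on the multiset of sizes of the remaining fibres. If $f$ is a rooted tree, that is, if its core is a single point, this law is the same as for a uniformly random rearrangement of the word $f$.*

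*Proof.* The series $Q(C)/|C|$ is the right-hand side of (3.3) divided by $n!$. The stated data determine $(R,Z,\psi)$ up to simultaneous conjugation.

For a rooted tree $Z$ is trivial, and the series is $\frac{|R|}{n!}\prod_vh_{|f^{-1}(v)|}$. The product is $Q$ of the set of the $n!/|R|$ rearrangements of $f$. ∎

*Example 3.2.* For $f=2112$ we have $|\operatorname{Aut}f|=2$, and (3.3) gives

$$Q(C)=\tfrac12\bigl(p_1^4+p_2p_1^2+p_2^2-2p_3p_1-p_4\bigr)=2s_{31}+3s_{22}.$$

This agrees with the list of the twelve conjugates:

| DES | mappings |
|---|---|
| $\{1\}$ | 2112, 3113 |
| $\{2\}$ | 2323, 3311, 3322, 4411, 4422 |
| $\{3\}$ | 2442, 3443 |
| $\{1,3\}$ | 2121, 4141, 4343 |

A character of $\mathfrak S_4$ of degree $12$ that is induced from a linear character comes from a subgroup of order $2$. It contains $\chi^{211}$, since that character takes the value $-1$ on every involution. So $Q(C)$ is not of this form.

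## 4. The generating functions

We work with variables $x_1,\dots,x_\ell$, where $\ell\ge n$ is arbitrary. Put

$$H(v):=\prod_c\frac1{1-vx_c},\qquad y_c(v):=\frac{vx_c}{1-vx_c}.$$

4.1. *Attaching the trees.* Let $M_{n,\rho}$ be the set of mappings in $M_n$ whose core has cycle type $\rho$. A coloured mapping with a compatible order can be relabelled in exactly one way so that the order becomes the natural order of $[n]$. Hence $\sum_nQ(M_{n,\rho})$ enumerates the isomorphism types of coloured mappings with a compatible order and a core of type $\rho$. By Proposition 2.2, the order may be replaced by its restrictions to the core and to the broods.

The coloured and ordered cores have generating function $L_\rho$, by Theorem 1.1.

Consider a point outside the core, and let $G$ be the generating function for the structure formed by all its iterated preimages. Its fibre consists of one sequence of points for each colour. Each of these points carries a structure of the same kind. Thus

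$$G=\prod_c\frac1{1-x_cG}.$$

Now attach to each core point the fibre that contains it, together with all iterated preimages of the other points of that fibre. These sets partition $[n]$. If the core point has colour $c$, its brood consists of the point itself, a sequence before it and a sequence after it. Each other colour contributes one sequence. The weight $x_c$ of the core point is therefore replaced by $x_cG/(1-x_cG)$.

Marking the number of points by $u$, we obtain

$$\sum_nQ(M_{n,\rho})\,u^n=L_\rho(y(v)),\qquad\text{where } v=uH(v).$$

Lagrange inversion gives $[u^n]\varphi(v)=[v^n]\,\varphi(v)H(v)^n\bigl(1-vH'(v)/H(v)\bigr)$ for every power series $\varphi$. Since $vH'(v)/H(v)=\sum_cy_c(v)$, we reach the following formula.

**Proposition 4.1.** *For every partition $\rho$,*

$$Q(M_{n,\rho})=[v^n]\ H(v)^n\,\bigl((1-p_1)L_\rho\bigr)(y(v)).\tag{4.1}$$

Let $m_1(\rho)$ be the number of parts of $\rho$ equal to $1$. As $Q(\mathfrak S_k)=p_1^k$, we have $\sum_\rho L_\rho=(1-p_1)^{-1}$. The necklaces of length one contribute the factor $\prod_c(1-x_c)^{-1}$ to this sum. Hence

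$$(1-p_1)\sum_\rho Y^{m_1(\rho)}L_\rho=\prod_c\frac{1-x_c}{1-Yx_c}.\tag{4.2}$$

Inserting (4.2) into (4.1) gives the joint distribution of fix and DES.

**Corollary 4.2.** *We have*

$$\sum_{f\in M_n}Y^{\operatorname{fix}f}F_{\operatorname{DES}f}=[v^n]\prod_c\frac{1-2vx_c}{\bigl(1-(1+Y)vx_c\bigr)(1-vx_c)^n}.\tag{4.3}$$

Counting the sequences $m\ge a_1\ge\dots\ge a_n\ge0$ that decrease strictly at the positions of $J$ gives

$$\sum_{m\ge0}t^mF_J(q^m,\dots,q,1,0,\dots)=\frac{t^{|J|}q^{\sum_{i\in J}i}}{(t;q)_{n+1}}.$$

This specialization turns (4.3) into (1.6).

*Example.* $B_3=Y^3+4Y^2+5Y+(Y^2+3Y+4)\,t(q+q^2)+Yt^2q^3$.

4.2. *Kerov's operator.* Put $D:=\sum_cx_c^2\,\partial/\partial x_c$ and $U_a:=ap_1+D$. Then

$$U_a\,s_\mu=\sum_{\lambda=\mu+\square}\bigl(a+\operatorname{ct}(\square)\bigr)s_\lambda,\tag{4.4}$$

so $U_a$ is the raising operator of Kerov (see [Ok00]).

To check (4.4), write $s_\mu=\Delta_{\mu+\delta}/\Delta_\delta$, where $\Delta_\alpha:=\det(x_i^{\alpha_j})$ and $\delta:=(\ell-1,\dots,1,0)$. With $\varepsilon_j$ the $j$-th unit vector, $D\Delta_\alpha=\sum_j\alpha_j\Delta_{\alpha+\varepsilon_j}$. In particular $D\Delta_\delta=(\ell-1)p_1\Delta_\delta$. By the quotient rule and Pieri's rule, the coefficient of $s_{\mu+\varepsilon_j}$ in $Ds_\mu$ is $(\mu_j+\ell-j)-(\ell-1)$. This is the content of the added cell.

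For any polynomial $g$, the series $H(v)^a\,g\bigl(x_1/(1-vx_1),\dots,x_\ell/(1-vx_\ell)\bigr)$ equals $g$ at $v=0$. The operators $\partial/\partial v$ and $U_a$ have the same effect on it. It is therefore $\exp(vU_a)\,g$. If $g$ is homogeneous of degree $k\le n$, it follows that

$$[v^n]\,H(v)^n\,g(y(v))=\frac{U_n^{\,n-k}g}{(n-k)!}.\tag{4.5}$$

Let $\rho\vdash k<n$. Apply (4.5) to $L_\rho$ and to $p_1L_\rho$ in (4.1). Since $U_n-(n-k)p_1=U_k$, we obtain an operator form of Cayley's formula.

**Proposition 4.3.** *For $\rho\vdash k<n$,*

$$Q(M_{n,\rho})=\frac{U_n^{\,n-k-1}\,U_k\,L_\rho}{(n-k)!}.$$

Sum this over the cycle types that occur in $E$, and expand by (4.4). The successive additions of cells to the shape of $S$ correspond to the tableaux $T$ with $T|_k=S$, and each such $T$ receives the coefficient $w_k(T)$. This gives (1.5) for $k<n$. The case $k=n$ is immediate, so Theorem 1.3 is proved. ∎

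*Example.* Take $n=3$ and $k=1$. The two tableaux with $1,2$ in the first row have weights $5$ and $2$, and the other two have weight $0$. The nine rooted trees thus give $5s_3+2s_{21}$.

It remains to prove (1.7). At $Y=0$ the right-hand side of (4.2) is $\sum_j(-1)^js_{1^j}$. By (4.1) and (4.5),

$$Q(\{f\in M_n:\operatorname{fix}f=0\})=\sum_{j=0}^n(-1)^j\,\frac{U_n^{\,n-j}s_{1^j}}{(n-j)!}.$$

For a standard tableau $T$ with $n$ cells, let $a(T)$ be the largest $j$ such that $1,\dots,j$ lie in the first column. By (4.4), the term of index $j$ is a sum over the tableaux with $a(T)\ge j$. Such a tableau contributes $(-1)^js_{\operatorname{sh}T}$ multiplied by

$$\frac1{(n-j)!}\prod_{i>j}(n+\operatorname{ct}_i)=W(\operatorname{sh}T).$$

The equality holds because $\prod_{i\le j}(n+\operatorname{ct}_i)=n(n-1)\cdots(n-j+1)$.

This weight does not depend on $j$. The sum $\sum_{j=0}^{a(T)}(-1)^j$ is $1$ when $a(T)$ is even and $0$ otherwise. Hence

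$$Q(\{f\in M_n:\operatorname{fix}f=0\})=\sum_{T:\ a(T)\text{ even}}W(\operatorname{sh}T)\,s_{\operatorname{sh}T}.\tag{4.6}$$

A permutation $\sigma$ is a desarrangement exactly when its recording tableau $T$ has $a(T)$ even, and $\operatorname{IDES}\sigma$ is the descent set of its insertion tableau. Taking the coefficient of $F_J$ in (4.6) therefore gives (1.7). This completes the proof of Theorem 1.4. ∎
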